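\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\In}{\mathtt{in}}
\newcommand{\Out}{\mathtt{out}}
\newcommand{\test}[3]{\mathtt{if}\ #1\ \mathtt{then}\ #2\ \mathtt{else}\ #3}
\newcommand{\ok}{\mathsf{ok}}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\p}{\mathcal{P}}
\newcommand{\q}{\mathcal{Q}}
\newcommand{\Cs}{\mathcal{S}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\Deps}{\mathrm{Deps}}
\newcommand{\run}[1]{\xRightarrow{\,#1\,}}
\newcommand{\symc}[1]{\xmapsto{\,#1\,}_c}
\newcommand{\incc}{\sqsubseteq^s_c}
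\newcommand{\incr}{\sqsubseteq^s_r}

\title{A greedy proof that reduced trace equivalence\\ coincides with trace equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baelde, Delaune and Hirschi showed that trace equivalence of initial simple
processes can be checked on a reduced symbolic semantics. That semantics runs
inputs and outputs in blocks, and prunes the orderings of blocks by means of
dependency constraints. Their proof treats the two restrictions in turn, each
by permuting traces. We give a simpler proof of the same theorem, in the same
generality, which treats both at once. We cut an execution along its channels
and rebuild it greedily, always serving the least channel whose next inputs
the attacker can compute. The dependency constraints then hold by
construction. The proof is self-contained and needs no commutation lemma,
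no equivalence relation on traces and no lexicographic minimisation.
\end{abstract}

\section{Introduction}

Privacy properties of security protocols, such as anonymity, are commonly
stated as the trace equivalence of two processes. For a bounded number of
sessions, tools check this equivalence by executing the processes
symbolically and solving the resulting constraints. The number of
interleavings quickly becomes too large, so the tools use partial order
reduction to explore only some of them. A tool that does so can be trusted
only if every attack shows up on an interleaving that it keeps.

\paragraph{Related work.}
Building on the constraint differentiation of M\"odersheim, Vigan\`o and
Basin~\cite{MVB10}, Baelde, Delaune and Hirschi~\cite{BDH14,BDH17} designed
two such reductions for \emph{simple} processes, in which each participant
has its own channel. \emph{Compression} makes a participant run a whole block
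of inputs and outputs without interruption. \emph{Reduction} fixes a priority
order on channels, and lets a block be overtaken by one of lower priority only
if it needs the messages output in the meantime. The main result
of~\cite{BDH17}, stated at the end of its Section~5, is that the resulting
equivalence $\approx^s_r$ is the usual trace equivalence $\approx$ on initial
simple processes.

The proof in~\cite{BDH17} has two stages. The first commutes independent
actions to bring a trace into block form. The second defines an equivalence
on sequences of blocks, generated by swaps and changes of recipes, and shows
that the dependency constraints describe its lexicographically minimal
elements. Blocks without outputs, called improper, may only end a compressed
trace, and they require a separate argument at each stage.

\paragraph{Contributions.}
We replace both stages by one construction. The starting point is that a
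well-scoped trace is executable exactly when each participant accepts the
messages on its own channel. We may therefore take a maximal execution of a
process $A$, cut it into blocks channel by channel, and forget the
interleaving. We then schedule the blocks greedily. If a block is overtaken
by one of lower priority, the reason is that its inputs could not yet be
computed, and this is just what its dependency constraint demands. Each step
of the schedule thus gives a reduced trace of $A$. If $B$ matches these
traces, then each participant of $B$ accepts the required messages, so $B$
matches the original execution.

Writing $\sqsubseteq$, $\incc$ and $\incr$ for ordinary, compressed and
reduced trace inclusion, we obtain
\[
A\approx B \;\Longrightarrow\; A\incc B \;\Longleftrightarrow\; A\incr B
\;\xRightarrow{\;A\text{ initial}\;}\; A\sqsubseteq B .
\]
This gives the main result of~\cite{BDH17} for every equational theory,
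validity predicate and order on channels, with else branches and blocking
outputs allowed. We take our definitions from~\cite{BDH17}, but use no result
from there or elsewhere.

\paragraph{Outline.}
Sections~\ref{sec:model} and~\ref{sec:sym} recall the model and the reduced
semantics. Section~\ref{sec:local} describes concrete and symbolic executions
one channel at a time. Section~\ref{sec:greedy} contains the greedy
construction and the proof of the theorem. Section~\ref{sec:related} compares
it with earlier arguments, and Section~\ref{sec:conclusion} concludes.

\section{Model for security protocols}
\label{sec:model}

\subsection{Syntax}

Terms are built over a signature $\Sigma$ from names, variables $x,y,z$ and
\emph{handles} $w$. We fix an equational theory $\E$ and a set $\mathcal M$
of ground terms that contains a constant $\ok\in\Sigma$. A ground term is
\emph{valid} if each of its subterms is equal modulo $\E$ to a member of
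$\mathcal M$. A ground test $u=v$ \emph{succeeds} if $u$ and $v$ are valid and
$u=_\E v$, and it \emph{fails} otherwise.

Suppose that two substitutions $\sigma,\sigma'$ have valid images and agree
modulo $\E$. Then $u\sigma=_\E u\sigma'$ for any term $u$ over their domain.
Moreover $u\sigma$ is valid if and only if $u\sigma'$ is, since a subterm of
$u\sigma$ either lies within an image of $\sigma$ or is $v\sigma$ for a
subterm $v$ of $u$. Thus no test or validity check separates two valid terms
that are equal modulo $\E$. We identify such terms and call them
\emph{messages}.

A \emph{frame} $\Phi$ maps finitely many handles to messages. A \emph{recipe
over} a set $W$ of handles is a term built from $\Sigma$ and $W$. A recipe $M$
over $\dom(\Phi)$ \emph{yields} the message $M\Phi$ if this term is valid, and
yields nothing otherwise.

\begin{definition}[simple process]
The \emph{basic processes} on a channel $c$ are given by
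\[
P,Q ::= 0 \;\mid\; \test{u=v}{P}{Q} \;\mid\; \In(c,x).P \;\mid\; \Out(c,u).P
\]
where $u,v$ contain no handles. A \emph{simple process} $A=(\p;\Phi_0)$
consists of a frame and of finitely many basic processes without free
variables, on distinct channels. We write $P_c$ for the component on $c$, and
put $P_c=0$ if there is none. The process $A$ is \emph{initial} if each $P_c$
is $0$, starts with an input, or starts with the output of an invalid term.
\end{definition}

Throughout, $A=(\p;\Phi_0)$ and $B=(\q;\Psi_0)$ are simple processes, with
components $P_c$ and $Q_c$.

\subsection{Semantics}

A step applies one of the following rules to one component and leaves the
others unchanged.
\[
\begin{array}{r@{\;}c@{\;}l@{\qquad}l}
(\In(c,x).P;\Phi) & \xrightarrow{\In(c,M)} & (P\{x\mapsto m\};\Phi)
  & \text{if $M$ yields $m$ in $\Phi$}\\
(\Out(c,u).P;\Phi) & \xrightarrow{\Out(c,w)} & (P;\Phi\cup\{w\triangleright u\})
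  & \text{if $u$ is valid and $w\notin\dom(\Phi)$}\\
(\test{u=v}{P}{Q};\Phi) & \xrightarrow{\;\tau\;} & (P;\Phi)
  & \text{if the test succeeds}\\
(\test{u=v}{P}{Q};\Phi) & \xrightarrow{\;\tau\;} & (Q;\Phi)
  & \text{if the test fails}
\end{array}
\]
A \emph{trace} is a finite sequence of input and output actions. We write
$A\run{t}\Phi$ when $A$ can perform the trace $t$, with $\tau$ steps in
between, and end with the frame $\Phi$.

\subsection{Trace equivalence}

Two frames are \emph{statically equivalent}, written $\Phi\sim\Psi$, if they
have the same domain, the same recipes yield a message in both, and two recipes
yield the same message in $\Phi$ exactly when they do in $\Psi$. This relation
is preserved when both frames are restricted to the same set of handles.

\begin{definition}[trace equivalence]
We write $A\sqsubseteq B$ if $A\run{t}\Phi$ always implies $B\run{t}\Psi$ for
some $\Psi\sim\Phi$. We write $A\approx B$ if $A\sqsubseteq B$ and
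$B\sqsubseteq A$.
\end{definition}

\section{Compression and dependency constraints}
\label{sec:sym}

We now recall the definitions of \cite[Sections 4 and 5.1]{BDH17}. The
inference rules that define a block there are spelled out in words.

\subsection{Symbolic processes}

A \emph{symbolic process} $(\p;\Phi;\Cs)$ may have free variables in $\p$ and
$\Phi$, and carries a set $\Cs$ of constraints. Its steps have no side
condition other than freshness.
\begin{itemize}
\item An input is labelled $\In(c,X)$, where $X$ is a fresh \emph{second-order
variable}. It replaces the bound variable by a fresh variable $x$ and adds the
constraint $D\vdash^?_X x$, where $D=\dom(\Phi)$.
\item An output of $u$ is labelled $\Out(c,w)$ and adds $w\triangleright u$ to
the frame.
\item A test $u=v$ silently takes its first branch and adds $u=^?v$, or takes
its second branch and adds $u\neq^?v$.
\end{itemize}
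A \emph{solution} of $(\Phi;\Cs)$ is a map $\theta$ from the second-order
variables of $\Cs$ to recipes, for which some ground substitution $\lambda$
satisfies the following conditions:
\begin{itemize}
\item all terms of $\Phi\lambda$ are valid;
\item for each $D\vdash^?_X x$ in $\Cs$, the term $x\lambda$ is valid and
$X\theta$ is a recipe over $D$ that yields it in $\Phi\lambda$;
\item the test $u\lambda=v\lambda$ succeeds for each $u=^?v$ in $\Cs$, and
fails for each $u\neq^?v$ in $\Cs$.
\end{itemize}
The second condition determines $\lambda$ from $\theta$, one input after
another. We denote it by $\lambda_\theta$.

\subsection{Compressed semantics}

A \emph{block} consists of one or more inputs followed by zero or more outputs,
all on one channel. It is \emph{proper} if it has an output, and
\emph{improper} otherwise. A \emph{block trace} is a sequence of blocks of
which only the last may be improper. Its blocks are recovered by cutting before
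each input that follows an output.

A \emph{compressed step} runs a single component symbolically, so that its
visible actions form a block. The component must stop in one of three forms:
\begin{itemize}
\item $0$;
\item $\Out(c,u).P$, in which case the constraint $u\neq^?u$ is added;
\item $\In(c,x).P$, which is allowed only if the block is proper.
\end{itemize}
After an improper block all components are discarded, while the frame and the
constraints are kept. We write $\symc{\tr}$ for a sequence of zero or more
compressed steps. Its label $\tr$ is a block trace.

\subsection{Reduced semantics}

Fix a total order $\prec$ on channels. Let $b_1\cdots b_n$ be a block trace and
let $c_i$ be the channel of $b_i$. We call $b_k$ the \emph{pivot} of $b_j$ if
\[
k<j,\qquad c_j\prec c_k,\qquad\text{and}\qquad c_i\prec c_j
\ \text{ for all } k<i<j .
\]
Suppose that $(\p;\Phi_0;\emptyset)\symc{\tr}(\p';\Phi';\Cs)$ and that $\theta$
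is a solution of $(\Phi';\Cs)$. Then $\theta$ satisfies the \emph{dependency
constraints}, written $\theta\models\Deps(\tr)$, if the following holds
whenever $b_k$ is the pivot of $b_j$ in $\tr$. Some input of $b_j$, with
constraint $D\vdash^?_X x$, is such that every recipe over $D$ that yields
$x\lambda_\theta$ in $\Phi'\lambda_\theta$ contains a handle output by one of
$b_k,\dots,b_{j-1}$.

\begin{definition}[compressed and reduced trace equivalence]
\label{def:red}
We write $A\incc B$ if, for each execution
$(\p;\Phi_0;\emptyset)\symc{\tr}(\p';\Phi';\Cs_A)$ with a solution $\theta$,
there is an execution $(\q;\Psi_0;\emptyset)\symc{\tr}(\q';\Psi';\Cs_B)$ that
also has the solution $\theta$, and such that
$\Phi'\lambda^A_\theta\sim\Psi'\lambda^B_\theta$. The relation $A\incr B$ is
defined in the same way, except that $\theta\models\Deps(\tr)$ is assumed for
$A$ and required for $B$. Inclusion in both directions is written
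$\approx^s_c$ and $\approx^s_r$ respectively.
\end{definition}

\section{Executions, channel by channel}
\label{sec:local}

The two lemmas of this section only unfold the definitions. Once they are
proved, we shall not need the transition rules again.

\subsection{Concrete executions}

For each message $m$ we take an input letter $?m$ and an output letter $!m$.
The \emph{language} of a basic process without free variables is defined by
induction on its number of inputs, outputs and tests:
\begin{align*}
L(0)&=\{\epsilon\},\\
L(\test{u=v}{P}{Q})&=L(P)\text{ if the test succeeds, and }L(Q)\text{ otherwise},\\
L(\In(c,x).P)&=\{\epsilon\}\cup\textstyle\bigcup_m\, {?m}\cdot L(P\{x\mapsto m\}),\\
L(\Out(c,u).P)&=\{\epsilon\}\cup{!u}\cdot L(P)\text{ if $u$ is valid, and }\{\epsilon\}\text{ otherwise}.
\end{align*}
The same induction gives two properties.
\begin{itemize}
\item[(L1)] $L(P)$ is closed under prefixes, and its words have bounded length.
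\item[(L2)] A word of $L(P)$ can be followed in $L(P)$ either by no letter, or
by exactly one output letter, or by exactly the input letters.
\end{itemize}

A trace $t$ is \emph{well scoped} over $W$ if it outputs distinct handles, none
of them in $W$, and each of its recipes uses only $W$ and handles output
earlier. We write $t|_c$ for the subsequence of its actions on $c$. The word
$t|_c\Phi$ is obtained from $t|_c$ by replacing $\In(c,M)$ with $?(M\Phi)$ and
$\Out(c,w)$ with $!(w\Phi)$. It is defined only if all these recipes yield
messages.

\begin{lemma}
\label{lem:local}
We have $A\run{t}\Phi$ if and only if
\begin{itemize}
\item[(a)] $t$ is well scoped over $\dom(\Phi_0)$, and $\Phi$ extends $\Phi_0$
by exactly the handles output in $t$; and
\item[(b)] for every channel $c$, the word $t|_c\Phi$ is defined and belongs to
$L(P_c)$.
\end{itemize}
Moreover, $\Phi$ is determined by $A$ and $t$.
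\end{lemma}

\begin{proof}
By the definition of $L$, a $\tau$ step does not change the language of a
component $P$. After its $\tau$ steps, $P$ can receive (resp.\ send) $m$ exactly
when the letter $a={?m}$ (resp.\ $a={!m}$) is in $L(P)$, and its continuation
then has the language $\{r\mid ar\in L(P)\}$. Steps on other channels do not
affect $P$. Hence, after any execution of $t$ with frame $\Phi$, the component
on $c$ has the language
\begin{equation}
\label{eq:residual}
\{\,r \mid (t|_c\Phi)\,r\in L(P_c)\,\}.
\end{equation}
The execution can therefore be continued by an action $\alpha$ on $c$ if and
only if $t\alpha$ is well scoped and $\alpha$ carries a letter that belongs
to~\eqref{eq:residual}. These are the conditions that (a) and (b) add when we
pass from $t$ to $t\alpha$. By (L2), an output can store only one message. The
lemma follows by induction on $t$.
\end{proof}

In particular, if $A\run{t}\Phi$ and $w$ is fresh, then:
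\begin{itemize}
\item[(E)] an output letter can follow $t|_c\Phi$ in $L(P_c)$ if and only if $A$
can perform $t\cdot\Out(c,w)$, and an input letter can follow it if and only if
$A$ can perform $t\cdot\In(c,\ok)$.
\end{itemize}

\subsection{Symbolic executions}

The next notion says that no participant has stopped in the middle of a block.
It puts no condition on the interleaving.

\begin{definition}[complete trace]
A word of $L(P)$ is \emph{complete} if it is empty or satisfies three
conditions: it starts with an input; no output can follow it; and, if it ends
with an input, no input can follow it. A trace $t$ with $A\run{t}\Phi$ is a
\emph{complete trace of $A$} if each $t|_c\Phi$ is complete in $L(P_c)$.
\end{definition}

From (L2) we get at once:
\begin{itemize}
\item[(L3)] a word of $L(P)$ that starts with an input, ends with an output,
and can be followed by an input is complete.
\end{itemize}

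Given a frame $\Phi$ and $W\subseteq\dom(\Phi)$, a block is \emph{available from
$W$} if each message that it inputs is yielded by some recipe over $W$. This
depends on the messages of the block and not on its recipes. It is also
unchanged when $\Phi$ is replaced by a statically equivalent frame.

\begin{definition}[compressed and reduced traces]
A \emph{compressed trace} of $A$ is a complete trace of $A$ that is a block
trace. It is \emph{reduced} if, whenever $b_k$ is the pivot of $b_j$, the block
$b_j$ is not available from the handles known before $b_k$, namely
$\dom(\Phi_0)$ and the handles output by $b_1,\dots,b_{k-1}$.
\end{definition}

\begin{lemma}
\label{lem:symbolic}
We have $A\incc B$ (resp.\ $A\incr B$) if and only if every compressed (resp.\
reduced) trace of $A$ is a compressed (resp.\ reduced) trace of $B$, with a
statically equivalent frame.
\end{lemma}

\begin{proof}
Let $\tr$ be a symbolic trace whose inputs carry distinct second-order
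variables, let $\theta$ map these variables to recipes, and let $t=\tr\theta$.
Every trace $t$ arises in this way. It suffices to prove two claims for an
arbitrary simple process $A$.
\begin{enumerate}
\item There is an execution $(\p;\Phi_0;\emptyset)\symc{\tr}(\p';\Phi';\Cs)$ with
solution $\theta$ and $\Phi'\lambda_\theta=\Phi$ if and only if $t$ is a
compressed trace of $A$ with frame $\Phi$.
\item In that case, $\theta\models\Deps(\tr)$ if and only if $t$ is reduced.
\end{enumerate}

\emph{Claim 1.} Take a symbolic process with a solution and its associated
substitution $\lambda$, and compare its steps with those of its instance under
$\lambda$. After an input, the solution extended by $X\mapsto M$ is a solution
exactly when $M$ yields a message in the instantiated frame. After an output of
$u$, the solution survives exactly when $u\lambda$ is valid. After a test, it
survives exactly in the branch that the instance takes. These are the side
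conditions of the concrete rules, and in each case the concrete step leads to
the instance of the new symbolic process. The constraint $u\neq^?u$ holds
exactly when $u\lambda$ is invalid. Finally, a solution at a later step
restricts to a solution at each earlier step, since steps only add constraints
and frame entries.

By induction on the number of steps, the symbolic execution in Claim~1 exists if
and only if $t$ is a block trace and $A$ can perform it with frame $\Phi$, one
component running during each block, in such a way that
\begin{itemize}
\item[$(*)$] each block leaves its component at $0$, at the output of an invalid
term or, if the block is proper, at an input.
\end{itemize}
Tests affect only their own component. So any execution of a block trace can be
arranged so that a component evaluates its tests during its own blocks, and
evaluates all pending tests at the end of each. By~\eqref{eq:residual}, $(*)$
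then says that at the end of each block the word performed so far on its channel
is complete. By (L3) this is automatic except for the last block of each
channel, where it says that $t$ is complete.

\emph{Claim 2.} The inputs of $b_j$ precede its outputs, so their set $D$
consists of the handles known before $b_j$. The recipes over $D$ that avoid the
outputs of $b_k,\dots,b_{j-1}$ are the recipes over the handles known before
$b_k$. The dependency constraint of $b_j$ thus says that $b_j$ is not available
from these handles.
\end{proof}

\section{Reduction by greedy scheduling}
\label{sec:greedy}

\subsection{The greedy schedule}

Let $t$ be a complete trace of $A$ with frame $\Phi$. Cut each $t|_c$ into
blocks, before each input that follows an output. An improper block can only be
the last one on its channel. We schedule all these blocks, proper or not,
starting from $W_0=\dom(\Phi_0)$.

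\begin{quote}
\emph{Step $i$.} A block is a \emph{candidate} if it is the first unscheduled
block of its channel and is available from $W_{i-1}$ in $\Phi$. Schedule the
candidate whose channel $c_i$ is least. Let $b_i$ be this block, rewritten with
recipes over $W_{i-1}$ that yield the same messages. Let $W_i$ be $W_{i-1}$
together with the handles output by $b_i$.
\end{quote}

Call the result $s=b_1\cdots b_n$. For $1\le i\le n$, let $s_i$ consist of the
proper blocks among $b_1,\dots,b_{i-1}$, in order, followed by $b_i$.

\begin{example}
Take channels $1\prec2\prec3$, a name $k$, the empty theory and the empty frame,
with all terms valid. Let
\[
P_1=\In(1,x).\test{x=k}{\Out(1,\ok).0}{0},\quad
P_2=\In(2,y).0,\quad
P_3=\In(3,z).\Out(3,k).0 .
\]
The complete trace
$\In(3,\ok)\cdot\In(2,\ok)\cdot\Out(3,w)\cdot\In(1,w)\cdot\Out(1,w')$ has one
block $\beta_c$ on each channel $c$, and $\beta_2$ is improper. The block
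$\beta_1$ needs $k$ and has to wait for $\beta_3$, so $s=\beta_2\beta_3\beta_1$.
We get $s_1=\beta_2$, $s_2=\beta_3$ and $s_3=\beta_3\beta_1$.

The only compressed arrangement of all three blocks is $\beta_3\beta_1\beta_2$.
It is not reduced, because $\beta_3$ is the pivot of $\beta_2$ and $\beta_2$ is
available from the start. This is why we use a family of traces $s_i$ and not a
single one.
\end{example}

\begin{lemma}
\label{lem:greedy}
Every block is eventually scheduled, and each $s_i$ is a reduced trace of $A$
with frame $\Phi|_{W_i}$.
\end{lemma}

\begin{proof}
Suppose that some blocks are unscheduled, and let $b$ be the one whose last input
comes first in $t$. It is the first unscheduled block of its channel. A handle
used by $b$ is in $W_0$, or is output in $t$ before the last input of $b$. In
the second case, the block that outputs it has its last input earlier still, so
it is already scheduled. Hence $b$ is a candidate, and the procedure goes on
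until no block is left.

The trace $s_i$ is a block trace. It is well scoped, because each $b_j$ uses
recipes over $W_{j-1}$ and the omitted blocks output nothing. An omitted block
is the last on its channel, so on each channel $c$ the trace $s_i$ contains an
initial segment of the blocks. Thus $s_i|_c\Phi$ is empty, or is all of
$t|_c\Phi$, or is a prefix of $t|_c\Phi$ to which (L3) applies. In each case it
is a complete word of $L(P_c)$. By Lemma~\ref{lem:local}, $s_i$ is a compressed
trace of $A$ with frame $\Phi|_{W_i}$.

Now let $b_k$ be the pivot of $b_j$ in $s_i$, with indices as in $s$. None of
$b_k,\dots,b_{j-1}$ is on the channel $c_j$. For the blocks kept in $s_i$ this
is the definition of a pivot, and the omitted ones are last on their channels.
So at step $k$ the block $b_j$ was already the first unscheduled block of its
channel. It was passed over although $c_j\prec c_k$. Therefore it was not
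available from $W_{k-1}$, which is the set of handles known before $b_k$ in
$s_i$.
\end{proof}

\subsection{Soundness and completeness}

\begin{proposition}
\label{prop:transfer}
Suppose that $A\incr B$. Then every complete trace of $A$ is a complete trace of
$B$, with a statically equivalent frame.
\end{proposition}

\begin{proof}
We use $\incr$ in the form given by Lemma~\ref{lem:symbolic}. The empty trace is
reduced, so $\Phi_0\sim\Psi_0$. This settles the empty trace and shows that
$\dom(\Psi_0)=\dom(\Phi_0)$.

Let $t$ be a non-empty complete trace of $A$ with frame $\Phi$, and let
$s=b_1\cdots b_n$ be its greedy schedule. By Lemma~\ref{lem:greedy}, each $s_i$
is a compressed trace of $B$ with a frame $\Psi_i\sim\Phi|_{W_i}$. Put
$\Psi=\Psi_n$, so that $\Psi\sim\Phi$. An improper block leaves the frame
unchanged, so $\Psi_i$ is the frame that $B$ reaches after the proper blocks
among $b_1,\dots,b_i$. These blocks form a prefix of $s_n$, and a trace
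determines its frame. Hence $\Psi_i$ is a restriction of $\Psi$.

Let $c$ be a channel used in $t$, and let $b_i$ be its last block. Then
$s|_c=s_i|_c$, so $s|_c\Psi$ is a complete word of $L(Q_c)$. Corresponding
recipes of $s|_c$ and $t|_c$ yield the same message in $\Phi$, and therefore in
$\Psi$. Thus $t|_c\Psi=s|_c\Psi$ is a complete word of $L(Q_c)$.

Finally, $t$ is well scoped over $\dom(\Psi_0)$ and outputs the same handles as
$s_n$. Lemma~\ref{lem:local} gives $B\run{t}\Psi$, and we have just seen that
this trace is complete.
\end{proof}

\begin{theorem}
\label{thm:main}
Let $A$ and $B$ be simple processes.
\begin{enumerate}
\item If $A\approx B$, then $A\incc B$.
\item $A\incc B$ if and only if $A\incr B$.
\item If $A$ is initial and $A\incr B$, then $A\sqsubseteq B$.
\end{enumerate}
\end{theorem}

\begin{proof}
We again use Lemma~\ref{lem:symbolic} throughout.

(1) Let $t$ be a compressed trace of $A$. Then $B$ performs $t$ with a statically
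equivalent frame. By (E), whether $t$ is complete depends only on $t$ and on
which traces the process can perform. These are the same for $A$ and $B$, so $t$
is a compressed trace of $B$.

(2) Availability is invariant under static equivalence, so $A\incc B$ implies
$A\incr B$. The converse is Proposition~\ref{prop:transfer} applied to block
traces.

(3) Let $A\run{t}\Phi$. By (L1) and Lemma~\ref{lem:local}, the traces of $A$ have
bounded length. So $t$ is a prefix of a trace $t'$ that $A$ can perform, say with
frame $\Phi'$, but cannot extend. By (E), no letter can follow any of the words
$t'|_c\Phi'$. Since $A$ is initial, each of them is empty or starts with an
input. Hence $t'$ is complete, and Proposition~\ref{prop:transfer} gives
$B\run{t'}\Psi'$ with $\Psi'\sim\Phi'$. Stopping this execution after $t$ gives
$B\run{t}\Psi$, where $\Psi=\Psi'|_{\dom(\Phi)}\sim\Phi$.
\end{proof}

Applying the theorem to $(A,B)$ and to $(B,A)$ gives the main result
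of~\cite{BDH17}.

\begin{corollary}
\label{cor:main}
For all initial simple processes $A$ and $B$,
\[
A\approx B \iff A\approx^s_c B \iff A\approx^s_r B .
\]
\end{corollary}

\begin{remark}
The executions described by $(*)$ are those of the \emph{concrete} compressed
semantics of \cite[Section 3]{BDH17}. The proof of Lemma~\ref{lem:symbolic}
therefore shows that its trace inclusion $\sqsubseteq_c$ equals $\incc$. So the
three intermediate theorems of~\cite{BDH17} follow as well: ${\approx}$ and
${\approx_c}$ agree on initial processes, and $\sqsubseteq_c$ agrees with both
$\incc$ and $\incr$ on all simple processes.
\end{remark}

\section{Related Work}
\label{sec:related}

\subsection{Earlier proofs}

The closest work is~\cite{BDH17} and its conference version~\cite{BDH14}. The
definitions and the theorem are theirs. So are two ideas that we reuse:
extending a trace until its blocks are finished, and testing improper blocks one
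at a time.

What changes is the argument that connects arbitrary traces to reduced ones.
Lemma~\ref{lem:local} takes the place of the two permutation lemmas
of~\cite{BDH17}, one for actions and one for blocks. Lemma~\ref{lem:greedy}
replaces both the rearrangement of a trace into blocks and the two-way
characterisation of lexicographically minimal traces. In~\cite{BDH17}, passing
to a minimal trace may move the final improper block into the middle, where it
cannot be executed, and an induction on the number of blocks repairs this. Here
improper blocks are scheduled like all others, and the traces $s_i$ deal with
them once. The passage from symbolic to concrete executions in
Lemma~\ref{lem:symbolic} is the standard one~\cite{Baudet05,CCD13}.

Later work concerns other classes of processes. Compression and reduction are
extended in~\cite{BDH15} to action-deterministic processes with replication,
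again in two stages based on permutations. Persistent and sleep sets are used
in~\cite{BDH18} to do without determinism. Cheval, Kremer and
Rakotonirina~\cite{CKR19} develop partial order reductions for an equivalence
that matches sessions. Our proof relies on each participant having its own
channel, and we make no claim about these settings.

\subsection{Classical techniques}

Viewing a protocol run as a family of sequential behaviours, tied together by the
flow of messages, is the idea behind strand spaces~\cite{THG99}.
Lemma~\ref{lem:local} is an elementary form of it.

Repeatedly taking the least available element is the classical way to compute the
lexicographically least topological sorting of a partial order. Anisimov and
Knuth~\cite{AK79} related that sorting to normal forms of words under partial
commutation, and their characterisation of normal forms underlies the dependency
constraints of~\cite{BDH14,BDH17}. We use the greedy procedure and not the
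characterisation. This suits the present setting, where a message may be
deducible from several different sets of outputs, so that the dependencies
between blocks need not form a partial order. The procedure only asks whether a
block is available at the current step.

\section{Conclusion}
\label{sec:conclusion}

For simple processes, compression and reduction are justified by a single greedy
schedule: a block is delayed past one of lower priority only when its inputs
cannot yet be computed, and the dependency constraints record exactly this.
We have not revisited the implementation in the tool \textsf{Apte}. Its
correctness is derived in \cite[Section 6]{BDH17} from the equivalences of
Corollary~\ref{cor:main} and from axioms on the constraint solver. A natural next
question is whether the greedy argument extends to the action-deterministic
processes of~\cite{BDH15}, where a participant may fork and its behaviour is a
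tree and no longer a word.

\end{document}
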